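\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TC}{\mathcal{T}C^{*}(\Lambda)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{KMS states for smooth flows on the $C^{*}$-algebras of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider flows on the Toeplitz and Cuntz-Krieger algebras of a finite $k$-graph whose generator is well approximated by polynomials. They need not be diagonal or quasi-free. When the flow commutes with the gauge action we classify the KMS states on the Toeplitz algebra, for every finite $k$-graph, and show that an extremal $\beta$-KMS state is determined by its kernel. Without that assumption anything can happen: there is one $3$-graph, with one vertex and seven edges, on whose $C^{*}$-algebra smooth flows realise the KMS bundle of every flow on every unital separable $C^{*}$-algebra without traces. We also construct polynomial flows on simple higher-rank graph algebras which spontaneously break finite and continuous symmetries.
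\end{abstract}

\section{Introduction}

The KMS states for the one-parameter subgroups of the gauge action on the algebras of a finite $k$-graph $\Lambda$ are completely understood. After the strongly connected case was settled in \cite{aHLRS}, and many reducible graphs in \cite{FaHR}, Christensen \cite{C} treated all finite $k$-graphs. He showed that the extremal $\beta$-KMS states on $\TC$ are parametrised by a set $I$ of colours, a suitable component $C$ of the graph formed by these colours, and a character of the periodicity group of $C$. These parameters all come from the ideal structure, and a simple $C^{*}(\Lambda)$ has at most one $\beta$-KMS state. It is natural to ask whether this rigidity is caused by the finiteness of the graph or by the very special form of the flows.

The known results on more general flows are of three kinds:
\begin{enumerate}
\item For quasi-free flows the problem can be reduced to one about traces, see \cite{LN, ALN}.
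\item Flows which fix the diagonal can be studied with thermodynamic formalism, see \cite{E, FGLP}. On a Cuntz algebra a positive H\"older potential gives one KMS state \cite{E}, while potentials which are merely continuous can give phase transitions \cite{T}.
\item For arbitrary flows on a unital UCT Kirchberg algebra every proper simplex bundle with empty fibre over $0$ occurs as the bundle of KMS states \cite{EST, Ne}. These flows are obtained from classification theory, which gives no control over their action on given generators.
\end{enumerate}

In this paper we only assume regularity. A flow with generator $\delta$ is \emph{polynomial} if each $\delta(S_{\lambda})$ is a polynomial in the generators and their adjoints. It is \emph{smooth}, respectively \emph{summable}, if the distances from $\delta(S_{\lambda})$ to the polynomials of degree $R$ decrease rapidly, respectively are summable, in $R$. We prove the following.
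\begin{enumerate}
\item For every finite $k$-graph and every summable flow on $\TC$ which commutes with the gauge action, the extremal $\beta$-KMS states are again parametrised by triples $(I,C,\xi)$. Quantum partition functions take the place of the vertex matrices (Theorem \ref{tclass}). In particular an extremal $\beta$-KMS state is determined by its kernel (Corollary \ref{ckernel}).
\item For smooth flows which do not commute with the gauge action no such description exists. Every metrisable Choquet simplex occurs on the simple $C^{*}$-algebra of one fixed $2$-graph. On the $C^{*}$-algebra of one fixed $3$-graph, the KMS bundles of smooth flows are exactly the proper simplex bundles with empty fibre over $0$ (Theorem \ref{tuniv}).
\item Rigidity already fails for polynomial flows. Every group $\Z/N\times\T^{j}$ acts freely and transitively, by gauge automorphisms, on the extremal KMS states of a polynomial flow on the simple $C^{*}$-algebra of a one-vertex graph (Theorem \ref{tpoly}).
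\end{enumerate}
To our knowledge no summable flow on a simple $C^{*}(\Lambda)$ with two $\beta$-KMS states was known before.

Section \ref{back} contains the background. In section \ref{energy} we compare KMS states with finite-dimensional Gibbs states, and in section \ref{class} we deduce the classification. Section \ref{graphs} introduces the graphs behind the other two results, and translates their KMS condition into an equation for measures on a torus. We solve that equation in sections \ref{bundles} and \ref{break}. Section \ref{ex} gives an example and a comparison with the literature.

The techniques have several sources. Proving uniqueness by bounding a relative entropy with a surface energy is Araki's method for spin chains \cite{Ar}, and Lemma \ref{leeb} is the matrix energy-entropy inequality of \cite{FFS}. The parameters $(I,C,\xi)$ are those of \cite{C, aHLRS}. The equation in section \ref{graphs} is a ground state equation for a hierarchical Laplacian, cf.\ \cite{Mo}, and in section \ref{bundles} we relate it to the $G$-measures of Brown and Dooley \cite{BD}, whose non-uniqueness was studied in \cite{DR}. The main new point is that a finite graph of rank two can carry such a hierarchical model, with infinitely many scales, inside a smooth flow.

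\section{Background}\label{back}

\subsection*{Higher-rank graphs and their algebras}
We follow the conventions of \cite{KP, C}. A finite $k$-graph is a category $\Lambda$ with a degree functor $d:\Lambda\to\N^{k}$ which has the factorisation property, such that each $\Lambda^{n}=d^{-1}(n)$ is finite. When $I\subseteq\{1,\dots,k\}$ is given, $J$ is its complement. We write $\N^{k}=\N^{I}\oplus\N^{J}$, $n=n_{I}+n_{J}$, $1_{I}=\sum_{i\in I}e_{i}$ and $\Lambda_{I}=d^{-1}(\N^{I})$. For vertices, $v\leq_{I}w$ means $v\Lambda_{I}w\neq\emptyset$. The classes of this preorder are the \emph{$I$-components}, and $\overline{C}^{I}=\{v: v\leq_{I}w\text{ for some }w\in C\}$.

The Toeplitz algebra $\TC$ is generated by a universal family of partial isometries $S_{\lambda}$ such that the $p_{v}=S_{v}$, $v\in\Lambda^{0}$, are orthogonal projections, $S_{\lambda}S_{\mu}=S_{\lambda\mu}$ for composable paths, and $S_{\lambda}^{*}S_{\mu}=\sum S_{\eta}S_{\zeta}^{*}$, summed over $\lambda\eta=\mu\zeta\in\Lambda^{d(\lambda)\vee d(\mu)}$. Set
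\[
\Phi_{n}(a)=\sum_{\lambda\in\Lambda^{n}}S_{\lambda}aS_{\lambda}^{*},\qquad P_{n}=\Phi_{n}(1),\qquad p_{C}=\sum_{v\in C}p_{v}.
\]
If $\Lambda$ has no sources, $C^{*}(\Lambda)$ is the quotient in which all $P_{n}=1$. We let $\A$ denote either algebra. The gauge action is $\gamma_{z}(S_{\lambda})=z^{d(\lambda)}S_{\lambda}$, and $a$ has \emph{degree} $g\in\Z^{k}$ if $\gamma_{z}(a)=z^{g}a$. We have $P_{n}P_{m}=P_{n\vee m}$ and $P_{n}S_{\lambda}=S_{\lambda}P_{(n-d(\lambda))\vee0}$, so $P_{n}$ commutes with all elements of degree $0$. Given $I$, set $Q=\prod_{j\in J}(1-P_{e_{j}})$. Then $QS_{\lambda}=S_{\lambda}Q$ for $\lambda\in\Lambda_{I}$, while $QS_{\lambda}=0$ for all other $\lambda$, and
\begin{equation}\label{eQ}
\Phi_{n}(Q)=P_{n_{I}}\prod_{j\in J}\big(P_{n_{j}e_{j}}-P_{(n_{j}+1)e_{j}}\big).
\end{equation}
We identify $F_{n}=\spn\{S_{\lambda}S_{\mu}^{*}:\lambda,\mu\in\Lambda^{n}\}$ with $\bigoplus_{v}B(\ell^{2}(\Lambda^{n}v))$, and write $S_{\xi}=\sum_{\lambda}\xi_{\lambda}S_{\lambda}$ for $\xi\in\ell^{2}(\Lambda^{n})$.

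Let $\Gamma$ be a strongly connected finite higher-rank graph without sources, with shift maps $\sigma^{a}$ on its infinite path space $\Gamma^{\infty}$. By sections 5 and 6 of \cite{aHLRS} the set $\Per(\Gamma)=\{a-b:\sigma^{a}=\sigma^{b}\}$ is a group, and it has a unitary representation $g\mapsto u_{g}$ in the centre of $C^{*}(\Gamma)$ with $u_{g}$ of degree $g$. If $\Per(\Gamma)=0$ then $\Gamma$ is aperiodic and $C^{*}(\Gamma)$ is simple \cite{aHLRS, KP}.

\subsection*{Flows and KMS states}
A flow is a strongly continuous action of $\R$ by automorphisms. Let $\mathcal{P}_{R}$ be the span of the $S_{\lambda}S_{\mu}^{*}$ with $d(\lambda),d(\mu)\leq(R,\dots,R)$, so that $\mathcal{P}_{R}\mathcal{P}_{R'}\subseteq\mathcal{P}_{R+R'}$.

\begin{defn}
Let $\alpha$ be a flow on $\A$ whose generator $\delta$ is defined on every $S_{\lambda}$. We call $\alpha$ \emph{polynomial}, \emph{smooth} or \emph{summable} if for each $\lambda$ the sequence $R\mapsto\dist(\delta(S_{\lambda}),\mathcal{P}_{R})$ is, respectively, eventually zero, $O(R^{-N})$ for all $N$, or summable.
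\end{defn}

It suffices to check this on vertices and edges. A positive functional $\omega$ is $\beta$-KMS if $\omega(ab)=\omega(b\alpha_{i\beta}(a))$ for analytic $a,b$. Equivalently it is $1$-KMS for $t\mapsto\alpha_{\beta t}$. Let $\omega$ be $1$-KMS with GNS representation $\pi$, cyclic vector $\Omega$ and $M=\pi(\A)''$. We use the following facts from section 5.3 of \cite{BR}. The vector $\Omega$ is separating for $M$, and $\alpha_{-t}$ extends to the modular group, which fixes the centre of $M$. The KMS functionals dominated by a multiple of $\omega$ are the $\omega(z\,\cdot)$ with $z\geq0$ central in $M$. The KMS states form a Choquet simplex, its extreme points are the factor states, and distinct extreme points are disjoint.

\subsection*{Simplex bundles}
A \emph{proper simplex bundle} \cite{BEK, ET} is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\varpi:S\to\R$ whose fibres are Choquet simplices, possibly empty, such that the continuous fibrewise affine functions separate points. An isomorphism is a homeomorphism over $\R$ which is affine on the fibres. The \emph{KMS bundle} of a flow is the set of pairs $(\omega,\beta)$ with $\omega$ a $\beta$-KMS state. On a unital separable $C^{*}$-algebra it is a proper simplex bundle \cite[Section 2]{ET}, and the fibre over $0$ is empty if there are no tracial states.

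\section{Energy-entropy estimates}\label{energy}

In this section and the next, $\alpha$ is a summable flow on $\A$ commuting with $\gamma$. We also assume that $\alpha$ fixes every $p_{v}$, which is no real restriction. Indeed $b=\sum_{v}\delta(p_{v})p_{v}$ is skew-adjoint of degree $0$ with $[b,p_{v}]=\delta(p_{v})$. Hence $\delta-[b,\cdot]$ generates a flow with all these properties, and by \cite[Corollary 5.4.5]{BR} its $\beta$-KMS states correspond bijectively to those of $\alpha$, with quasi-equivalent representations. In all proofs we rescale the flow so that $\beta=1$.

The $P_{n}$ are central projections in the invariant subalgebra of elements of degree $0$, so $\alpha$ fixes them. Therefore $H_{n}=-i\sum_{\lambda\in\Lambda^{n}}\delta(S_{\lambda})S_{\lambda}^{*}$ is self-adjoint. It has degree $0$, commutes with each $p_{v}$, and
\begin{equation}\label{ecoc}
\delta(S_{\lambda})=iH_{d(\lambda)}S_{\lambda},\qquad H_{m+n}=H_{m}P_{m+n}+\Phi_{m}(H_{n}).
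\end{equation}
Choose states $\tau_{v}$ on $\A$ with $\tau_{v}(p_{v})=1$, and define a positive contraction $\Theta_{n}:\A\to F_{n}$, which is the identity on $F_{n}$, by
\[
\Theta_{n}(a)=\sum_{\lambda,\mu\in\Lambda^{n}}\tau_{s(\lambda)}(S_{\lambda}^{*}aS_{\mu})S_{\lambda}S_{\mu}^{*}.
\]
Put $K_{n}=\Theta_{n}(H_{n})$. For $\A=\TC$ we always let $\tau_{v}$ be the vector state of $v$ in the representation on $\ell^{2}(\Lambda)$ by left concatenation, so that $K_{n}$ is the restriction of $H_{n}$ to $\ell^{2}(\Lambda^{n})$. The matrix $K_{n}$ preserves each $\ell^{2}(u\Lambda^{n}v)$. For $X,Y\subseteq\Lambda^{0}$ we define the \emph{partition function}
\[
Z_{n}(X,Y)=\Tr\big(e^{-\beta K_{n}}|_{\ell^{2}(X\Lambda^{n}Y)}\big).
\]

\begin{lemma}\label{lsurf}
There is a constant $c$ such that, for every $I$ and every $n_{0}\in\N^{k}$, the inequality
\begin{equation}\label{esurf}
\|(H_{n}-K_{n})\Phi_{n}(Q)\|\leq c
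\end{equation}
holds for $n=n_{0}+l1_{I}$ when $l$ is large enough.
\end{lemma}

\begin{proof}
We may assume $Q\neq0$, so that $\tau_{v}(Q)=1$. The numbers $\varepsilon_{R}=\max_{i}\dist(H_{e_{i}},\mathcal{P}_{R})$ are summable, and by averaging we can take the approximants of degree $0$. If $b\in\mathcal{P}_{R}$ has degree $0$ and $m_{I}+R1_{I}\leq n_{I}$, then $\Phi_{m}(b)\Phi_{n}(Q)\in F_{n}\Phi_{n}(Q)$. This is because, for $t_{I}\leq n_{I}$, either $t\leq n$ and $F_{t}P_{n}\subseteq F_{n}$, or $F_{t}\Phi_{n}(Q)=0$ by \eqref{eQ}.

Take an increasing lattice path from $0$ to $n$ through the points $n_{0}+t1_{I}$, $0\leq t\leq l$. By \eqref{ecoc}, $H_{n}\Phi_{n}(Q)$ is the sum of $\Phi_{m}(H_{e_{i}})\Phi_{n}(Q)$ over its steps $(m,m+e_{i})$. Approximate $H_{e_{i}}$ with $R=l$ on the steps before $n_{0}$, and with $R=l-t$ between $n_{0}+(t-1)1_{I}$ and $n_{0}+t1_{I}$. This gives $H_{n}\Phi_{n}(Q)=L\Phi_{n}(Q)+B$ with $L\in F_{n}$ and $\|B\|\leq\|n_{0}\|_{1}\varepsilon_{l}+k\sum_{R}\varepsilon_{R}$. Applying $\Theta_{n}$ gives $\|K_{n}-L\|\leq\|B\|$, so $c=1+2k\sum_{R}\varepsilon_{R}$ works.
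\end{proof}

\begin{lemma}\label{leeb}
Let $\omega$ be a $1$-KMS functional, and let $\xi\mapsto x_{\xi}$ be a linear map from a finite-dimensional Hilbert space into the domain of $\delta$ with $\omega(x_{\xi}^{*}x_{\eta})=t\langle\xi,\eta\rangle$, where $t>0$. Define matrices by $\langle\xi,\rho\eta\rangle=\omega(x_{\eta}x_{\xi}^{*})$ and $t\langle\xi,E\eta\rangle=-i\omega(x_{\xi}^{*}\delta(x_{\eta}))$. Then $\rho$ is invertible and $\log\rho\geq\log t-E$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the modular operator. The isometry $V\xi=t^{-1/2}\pi(x_{\xi})\Omega$ maps into the domains of $\Delta^{1/2}$ and $\log\Delta$. As forms, $V^{*}\Delta V=\rho/t$ and $V^{*}(\log\Delta)V=-E$. Since $\Delta$ is injective, $\rho$ is invertible. Operator concavity of $\log$ gives $V^{*}(\log\Delta')V\leq\log(V^{*}\Delta'V)$ for $\Delta'=\min(\max(\Delta,\varepsilon),\varepsilon^{-1})$. Let $\varepsilon\to0$ and use dominated convergence.
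\end{proof}

\begin{prop}\label{pest}
Let $\omega$ be a $1$-KMS functional, fix $I$, set $\psi_{v}=\omega(Qp_{v})$, and let $n$ satisfy \eqref{esurf}. Define $\rho^{uv}$ on $\ell^{2}(u\Lambda^{n}v)$ by $\langle\xi,\rho^{uv}\eta\rangle=\omega(S_{\eta}QS_{\xi}^{*})$, and set $t_{u}=\omega(p_{u}\Phi_{n}(Q))=\sum_{v}\Tr\rho^{uv}$. Then:
\begin{enumerate}
\item If $\psi_{v}=0$ then $\rho^{uv}=0$. Otherwise $\log\rho^{uv}\geq\log\psi_{v}-K_{n}-c$.
\item $\sum_{v:\psi_{v}>0}\Tr\rho^{uv}(\log\rho^{uv}+K_{n}-\log\psi_{v})\leq ct_{u}$.
\item $e^{-c}\sum_{v}Z_{n}(u,v)\psi_{v}\leq t_{u}\leq e^{c}\sum_{v}Z_{n}(u,v)\psi_{v}$.
\item $\omega(p_{u}\Phi_{n}(QS_{\zeta}S_{\zeta}^{*}))\geq e^{-c-\|H_{d(\zeta)}\|}Z_{n}(u,r(\zeta))\psi_{s(\zeta)}$ for $\zeta\in\Lambda_{I}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\psi_{v}=0$ then $\pi(Qp_{v})=0$, so $\rho^{uv}=0$. Suppose $\psi_{s(\zeta)}>0$, and apply Lemma \ref{leeb} to $x_{\xi}=S_{\xi}S_{\zeta}Q$, $\xi\in\ell^{2}(u\Lambda^{n}r(\zeta))$, with $t=\psi_{s(\zeta)}$. We have $\Phi_{n}(Q)x_{\xi}=x_{\xi}$ and $\delta(x_{\xi})=iH_{n}x_{\xi}+iS_{\xi}H_{d(\zeta)}S_{\zeta}Q$, so $E\leq K_{n}+c+\|H_{d(\zeta)}\|$. For $\zeta=v$ this proves 1. Since $\Tr\exp$ is monotone it also proves 4 and the first inequality in 3.

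Let $\xi$ be a unit eigenvector of $\rho^{uv}$ with eigenvalue $a$, where $\psi_{v}>0$, and put $x=S_{\xi}Q$. Lemma \ref{leeb} for the single element $x^{*}$ says that $a(\log a-\log\psi_{v})\leq-\omega(xx^{*}H_{n})$. Sum over an eigenbasis and over $v$. The right side becomes $-\omega(p_{u}\Phi_{n}(Q)H_{n})\leq ct_{u}-\sum_{v}\Tr\rho^{uv}K_{n}$, which proves 2. By the Gibbs variational principle the left side of 2 is at least $t_{u}\log\big(t_{u}/\sum_{v}Z_{n}(u,v)\psi_{v}\big)$, which completes 3.
\end{proof}

\section{A description of the KMS states for flows commuting with the gauge action}\label{class}

\begin{defn}\label{dsub}
An $I$-component $C$ is \emph{$(I,\beta)$-subharmonic} for $\alpha$ if
\[
\inf_{n\in\N^{I}}\liminf_{l\to\infty}Z_{n+l1_{I}}(C,C)>0,\qquad
\sup_{n\in\N^{I}}\sum_{m\in\N^{J}}\limsup_{l\to\infty}Z_{n+m+l1_{I}}(\Lambda^{0},C)<\infty .
\]
A KMS functional $\omega$ has \emph{type} $(I,C)$ if $\omega(P_{n})=\omega(1)$ for all $n\in\N^{I}$, and $\{v:\omega(Qp_{v})>0\}=\overline{C}^{I}$.
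\end{defn}

For any KMS functional, $\psi_{v}=\omega(Qp_{v})$ is positive exactly when $\pi(Qp_{v})\neq0$. Hence $\psi_{w}>0$ and $v\leq_{I}w$ imply $\psi_{v}>0$.

\begin{lemma}\label{ltype}
An extremal KMS state $\omega$ has exactly one type.
\end{lemma}

\begin{proof}
The projection $\inf_{l}\pi(P_{le_{i}})$ is central in the factor $M$, so it is $0$ or $1$. Let $I$ be the set of $i$ for which it is $1$. By \eqref{eQ}, $\sum_{m\in\N^{J}}\pi(\Phi_{m}(Q))=1$, so $V=\{v:\psi_{v}>0\}$ is not empty. Let $C$ be an $I$-component which is maximal in $V$, and let $v\in V$. As $M$ is a factor, $\pi(Qp_{v}\A Qp_{C})\neq0$. So there are $\lambda\in v\Lambda_{I}$ and $\mu\in C\Lambda_{I}$ with a common source in $V$. By maximality this source is in $C$, and hence $V=\overline{C}^{I}$. The type is unique because it forces $I=\{i:\pi(P_{e_{i}})=1\}$, and $\overline{C}^{I}$ determines $C$.
\end{proof}

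Let $\omega$ be a KMS functional of type $(I,C)$, and put $q=Qp_{C}$ and $\Gamma=C\Lambda_{I}C$. A path $\lambda\in C\Lambda_{I}$ with $\psi_{s(\lambda)}>0$ lies in $\Gamma$. Therefore the operators $t_{\lambda}=\pi(QS_{\lambda})$, $\lambda\in\Gamma$, form a Cuntz-Krieger family with non-zero vertex projections, and they generate $\pi(q\A q)$. In particular $\Gamma$ is strongly connected without sources. Set $\Per_{I}(C)=\Per(\Gamma)\subseteq\Z^{I}$, which is $0$ when $I=\emptyset$. By Proposition \ref{pest}(3) and \eqref{eQ},
\begin{equation}\label{elow}
Z_{n}(C,C)\geq e^{-c}\omega(q)/\omega(1)>0\qquad\text{for all $n\in\N^{I}$ satisfying \eqref{esurf}.}
\end{equation}
If $\omega$ is extremal then $\pi(q)M\pi(q)$ is a factor, so each $u_{g}$ acts as a scalar $\xi_{\omega}(g)$. This defines a character $\xi_{\omega}$ of $\Per_{I}(C)$, and $\xi_{\omega\circ\gamma_{z}}(g)=z^{g}\xi_{\omega}(g)$.

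\begin{prop}\label{pexist}
There is an extremal $\beta$-KMS state of type $(I,C)$ on $\TC$ if and only if $C$ is $(I,\beta)$-subharmonic.
\end{prop}

\begin{proof}
Let $\omega$ have type $(I,C)$. The first condition in Definition \ref{dsub} follows from \eqref{elow}. For large $l$, Proposition \ref{pest}(3) gives $Z_{n+m+l1_{I}}(\Lambda^{0},C)\min_{v\in C}\psi_{v}\leq e^{c}\omega(\Phi_{m}(Q))$. The $\Phi_{m}(Q)$, $m\in\N^{J}$, are orthogonal, so the second condition follows.

Conversely, let $C$ be subharmonic. The state $\tau_{v}$ is the compression to the invariant minimal projection $p_{v}\prod_{i=1}^{k}(1-P_{e_{i}})$, so it is invariant. Hence $\alpha$ is implemented on $\ell^{2}(\Lambda)$ by a unitary group fixing the vertices. By \eqref{ecoc} this group is $e^{itK}$, where $K=\bigoplus_{n}K_{n}$. Let $\varphi_{n}(a)$ be the trace of $e^{-K_{n}}$ times the compression of $a$ to $\ell^{2}(\Lambda^{n}C)$, and let $\varphi_{n}=0$ for $n\notin\N^{k}$. For analytic $a$ of degree $g$,
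\begin{equation}\label{ecyc}
\varphi_{n}(ab)=\varphi_{n-g}(b\alpha_{i}(a)).
\end{equation}
Choose a free ultrafilter $\mathcal{U}$ on $\N$ and an invariant mean $\mathfrak{m}$ on $\N^{I}$, and set
\[
\omega(a)=\sum_{m\in\N^{J}}\mathfrak{m}\Big(n\mapsto\lim_{l\to\mathcal{U}}\varphi_{n+m+l1_{I}}(a)\Big).
\]
By Definition \ref{dsub} this is a bounded positive functional with $\omega(Qp_{C})>0$. By \eqref{ecyc} and invariance of the mean it is KMS. It vanishes on $1-P_{n}$ for $n\in\N^{I}$, and on $Qp_{v}$ for $v\notin\overline{C}^{I}$. Decompose $\omega$ into extremal KMS states. Almost all of them vanish on these countably many projections, and a set of positive measure is non-zero on $Qp_{C}$. Such states have type $(I,C)$.
\end{proof}

\begin{prop}\label{porbit}
Two extremal KMS states $\omega_{1},\omega_{2}$ on $\A$ of the same type $(I,C)$ lie in the same orbit of the gauge action.
\end{prop}

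\begin{proof}
Suppose not, and put $\bar\omega_{i}=\int\omega_{i}\circ\gamma_{z}\,dz$. The boundary measures of $\bar\omega_{1}$ and $\bar\omega_{2}$ are mutually singular, so no non-zero KMS functional lies below both. In the representation of $\varphi=\bar\omega_{1}+\bar\omega_{2}$ we therefore have $\bar\omega_{1}=\varphi(e\,\cdot)$ for a gauge-invariant central projection $e$. The gauge-invariant part of $\pi(q)M\pi(q)$ is the strong closure of the increasing union of $D_{l}=\spn\{t_{\lambda}t_{\mu}^{*}:\lambda,\mu\in\Gamma^{l1_{I}}\}$. Approximating $e\pi(q)$ we get positive contractions $a_{l}\in D_{l}$ with $\bar\omega_{1}(a_{l})\to\omega_{1}(q)>0$ and $\bar\omega_{2}(a_{l})\to0$.

The density of $\bar\omega_{i}$ on $D_{l}$ is $\rho_{i}=\bigoplus_{u,v\in C}\rho_{i}^{uv}$, with $n=l1_{I}$. Use Proposition \ref{pest}(2) for $\omega_{1}$ and Proposition \ref{pest}(1) for $\omega_{2}$. The terms containing $K_{n}$ cancel, and for large $l$
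\[
\Tr\rho_{1}(\log\rho_{1}-\log\rho_{2})\leq2c+\max_{v\in C}\big|\log\omega_{1}(Qp_{v})-\log\omega_{2}(Qp_{v})\big|.
\]
By monotonicity of relative entropy under the measurement $(a_{l},\pi(q)-a_{l})$, the left side is at least $\bar\omega_{1}(a_{l})\log(\bar\omega_{1}(a_{l})/\bar\omega_{2}(a_{l}))-1$. This tends to infinity, a contradiction.
\end{proof}

\begin{prop}\label{pstab}
Let $\omega$ be an extremal KMS state on $\A$ of type $(I,C)$. If $z^{g}=1$ for all $g\in\Per_{I}(C)$, then $\omega\circ\gamma_{z}=\omega$.
\end{prop}

\begin{proof}
It suffices to show that $\omega$ and $\omega\circ\gamma_{z}$ agree on $q\A q$, since they are then not disjoint. So suppose that $\omega(x)\neq0$ for some $x\in q\A q$ of degree $g\in\Z^{I}$. We must prove that $g\in\Per_{I}(C)$.

We work in the representation of $\bar\omega=\int\omega\circ\gamma_{z}\,dz$ and omit $\pi$. The functional $\int z^{-g}\omega\circ\gamma_{z}\,dz$ is a linear combination of KMS functionals below $\bar\omega$. It therefore equals $\bar\omega(W^{*}\,\cdot)$ for a central $W\in M$ of degree $g$. It does not vanish at $x$, so $Wq\neq0$, and $\omega'=\bar\omega(W^{*}W\,\cdot)$ is a KMS functional of type $(I,C)$.

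Write $g=a-b$ with $a,b\in\N^{I}$. For $\nu\in\Gamma$ put $f=QS_{\nu}S_{\nu}^{*}$ and $f_{n}=p_{C}\Phi_{n}(f)$. We claim that for each $n_{0}\in\N^{I}$,
\begin{equation}\label{eclaim}
\omega'\big((f_{n+a}-f_{n+b})^{2}\big)\to0\qquad\text{for $n=n_{0}+l1_{I}$, $l\to\infty$.}
\end{equation}
As $K_{n}$ commutes with $\Phi_{n}(f)$, we have $\|\delta(f_{n})\|\leq c':=2c+\|\delta(f)\|$ whenever \eqref{esurf} holds. The Gaussian average $\int\alpha_{\varepsilon t}(f_{n})e^{-\pi t^{2}}dt$ is then within $c'\varepsilon$ of $f_{n}$, and its images under $\alpha_{\pm i/2}$ have norm at most $e^{1/\varepsilon^{2}}$. By modular theory,
\begin{equation}\label{emult}
\|yf_{n}\Omega\|\leq c'\varepsilon\|y\|+e^{1/\varepsilon^{2}}\|y\Omega\|\qquad(y\in M,\ \varepsilon>0).
\end{equation}
Kaplansky's theorem and averaging over $\gamma$ give elements $w$ in the span of the $t_{\lambda}t_{\mu}^{*}$ of degree $g$, with $\|w\|\leq\|W\|$ and $\|(Wq-w)\Omega\|$ arbitrarily small. For large $l$ we have $f_{n+a}w=wf_{n+b}$, so
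\[
W(f_{n+a}-f_{n+b})\Omega=f_{n+a}(Wq-w)\Omega-(Wq-w)f_{n+b}\Omega .
\]
Together with \eqref{emult} this proves \eqref{eclaim}.

If $g\notin\Per_{I}(C)$, there are $\zeta\in\Gamma$ and $t\in\N^{I}$ with $\nu:=\zeta(a,a+t)\neq\zeta(b,b+t)$. For $v\in C$ choose $\eta\in v\Gamma r(\zeta)$. For $n=l1_{I}$,
\[
p_{C}\Phi_{n}(QS_{\eta\zeta}S_{\eta\zeta}^{*})\leq(f_{n+d(\eta)+a}-f_{n+d(\eta)+b})^{2}.
\]
Now \eqref{eclaim} and Proposition \ref{pest}(4) for $\omega'$ give $Z_{n}(C,v)\to0$ for every $v\in C$, which contradicts \eqref{elow}.
\end{proof}

Every character of $\Per_{I}(C)$ has the form $g\mapsto z^{g}$. Lemma \ref{ltype} and the three propositions therefore give the following.

\begin{thm}\label{tclass}
Let $\Lambda$ be a finite $k$-graph, let $\beta\in\R$, and let $\alpha$ be a summable flow on $\TC$ which commutes with the gauge action, normalised to fix the vertex projections. The map sending $\omega$ to its type $(I,C)$ and its character $\xi_{\omega}$ is a bijection from the extremal $\beta$-KMS states onto
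\[
\big\{(I,C,\xi):\ I\subseteq\{1,\dots,k\},\ C\text{ is $(I,\beta)$-subharmonic},\ \xi\in\widehat{\Per_{I}(C)}\big\}.
\]
\end{thm}

\begin{cor}\label{ckernel}
For a summable flow on $\TC$ or $C^{*}(\Lambda)$ which commutes with the gauge action, two extremal $\beta$-KMS states are equal if their GNS representations have the same kernel. In particular there is at most one $\beta$-KMS state on a simple $C^{*}(\Lambda)$.
\end{cor}

\begin{proof}
The kernel determines the type and the character. Propositions \ref{porbit} and \ref{pstab} apply to both algebras.
\end{proof}

\section{A family of graphs with one vertex}\label{graphs}

We now turn to flows which do not commute with the gauge action. From here on $\T=\R/\Z$.

Fix $k\geq2$ and distinct primes $p_{1},\dots,p_{k-1}$ with product $m$. For $i<k$ let $\epsilon_{i}\in\Z/m$ be $1$ modulo $p_{i}$ and $0$ modulo the other primes, and let $\epsilon_{k}=0$. Let $\mathcal{B}=\Z/m\sqcup\{\#\}$. Put $\#+x=\#$ and $\bar x=x$ for $x\in\Z/m$, and $\bar\#=1$. Take one vertex, loops $x_{a}^{i}$ of colour $i$ for each $a\in\mathcal{B}$, and the factorisation rules
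\begin{equation}\label{efact}
x^{i}_{a+\epsilon_{j}\bar b}\,x^{j}_{b}=x^{j}_{a+\epsilon_{i}\bar b}\,x^{i}_{b}\qquad(i\neq j,\ a,b\in\mathcal{B}).
\end{equation}
A path with three distinct colours $i,j,l$ can be written uniquely as $x^{i}_{a+(\epsilon_{j}+\epsilon_{l})\bar b}\,x^{j}_{b+\epsilon_{l}\bar c}\,x^{l}_{c}$. Since $\epsilon_{i}\epsilon_{l}=\epsilon_{j}\epsilon_{l}=0$, applying \eqref{efact} to either pair of adjacent edges leaves $(a,b,c)$ unchanged. So the rules are associative, and by \cite{HRSW} they define a $k$-graph $\Lambda_{m}$.

Put $V_{a}=S_{x_{a}^{k}}$, and $U_{i}=\sum_{a}S_{x_{a}^{i}}V_{a}^{*}$ for $i<k$, so that $S_{x_{a}^{i}}=U_{i}V_{a}$. The rules involving the colour $k$ read
\begin{equation}\label{erel}
U_{i}V_{a}V_{b}=V_{a+\epsilon_{i}\bar b}U_{i}V_{b},
\end{equation}
and given these, the other rules say that the $U_{i}$ commute. Thus $C^{*}(\Lambda_{m})$ is universal for isometries $V_{a}$ with $\sum_{a}V_{a}V_{a}^{*}=1$ and commuting unitaries $U_{i}$ satisfying \eqref{erel}. For $f\in C(\T^{k-1})$ we define $f(U)$ by letting $U_{i}$ correspond to the $i$'th coordinate character.

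For a word $w=w_{1}\cdots w_{\ell}$ over $\Z/m$, possibly empty, let $R_{w}=V_{w_{1}}\cdots V_{w_{\ell}}V_{\#}$. These isometries have orthogonal ranges. By \eqref{erel}, $U_{i}$ commutes with $V_{\#}$, and
\begin{equation}\label{eT}
U_{i}R_{w}=R_{T_{i}w}U_{i},\qquad(T_{i}w)_{j}=w_{j}+\epsilon_{i}w_{j+1},\quad w_{\ell+1}:=1.
\end{equation}
Identify $w$ with the unit $1+w_{\ell}X+\dots+w_{1}X^{\ell}$ of $(\Z/m)[X]/(X^{\ell+1})$. Then $T_{i}$ is multiplication by $1+\epsilon_{i}X$. So for $n\in\Z^{k-1}$ we have $T^{n}w=w$ exactly when each $n_{i}$ is divisible by $q_{i,\ell}$, the least power of $p_{i}$ exceeding $\ell$. Let $A_{\ell}=\prod_{i}q_{i,\ell}^{-1}\Z/\Z$, and let $\E_{\ell}$ denote averaging over $A_{\ell}$, both of functions and of measures. We have shown that
\begin{equation}\label{eavg}
R_{w}^{*}f(U)R_{w}=(\E_{|w|}f)(U).
\end{equation}
The groups $A_{\ell}$ increase from $A_{0}=0$ with $[A_{\ell}:A_{\ell-1}]\leq m$, and $A=\bigcup_{\ell}A_{\ell}$ is dense in $\T^{k-1}$.

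\begin{lemma}\label{lsimple}
$C^{*}(\Lambda_{m})$ is simple.
\end{lemma}

\begin{proof}
Let $Y$ be the set of sequences over $\mathcal{B}$ containing $\#$ infinitely often, with the shift $\varsigma$. The maps $(T_{i}y)_{j}=y_{j}+\epsilon_{i}\bar y_{j+1}$ are commuting bijections of $Y$ which commute with $\varsigma$. We represent $C^{*}(\Lambda_{m})$ on $\ell^{2}(Y)$ by letting $V_{a}$ prefix $a$ and $U_{i}$ apply $T_{i}$. Then $\Phi_{e_{i}}$ acts on multiplication operators by composition with $\varsigma T_{i}^{-1}$, where $T_{k}=\mathrm{id}$.

If $\sigma^{a}=\sigma^{b}$ on $\Lambda_{m}^{\infty}$, then $\Phi_{a}=\Phi_{b}$ on all $S_{\lambda}S_{\lambda}^{*}$, and so $\varsigma^{\|a\|_{1}}T^{-a}=\varsigma^{\|b\|_{1}}T^{-b}$. The positions of $\#$ show that $\|a\|_{1}=\|b\|_{1}$, and hence $T^{a-b}=\mathrm{id}$. Thus $q_{i,\ell}$ divides $a_{i}-b_{i}$ for all $\ell$ and all $i<k$. It follows that $a=b$, so $\Per(\Lambda_{m})=0$.
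\end{proof}

By \eqref{erel}, the additive group $C(\T^{k-1},\R)\times\R$ acts continuously on $C^{*}(\Lambda_{m})$ by
\[
\vartheta_{f,t}(U_{i})=U_{i},\qquad\vartheta_{f,t}(V_{\#})=V_{\#}e^{if(U)},\qquad\vartheta_{f,t}(V_{a})=e^{it}V_{a}\quad(a\in\Z/m).
\]
Fix $s\in(0,1/2]$ and set $\kappa=\log(m/s)$. For a continuous function $h>0$ define the flow $\alpha_{t}^{h}=\vartheta_{th,t\kappa}$. Since $U_{i}\in\mathcal{P}_{1}$, it is polynomial if $h$ is a trigonometric polynomial, and smooth if $h$ is smooth. For a continuous function $W$, let $\M(W)$ be the set of probability measures $\rho$ with
\begin{equation}\label{emain}
W\rho=\sum_{\ell\geq1}s^{\ell}\,\E_{\ell}\rho .
\end{equation}

\begin{prop}\label{pred}
The formula $\rho(f)=(1-s)^{-1}\omega((e^{-h}f)(U))$ defines an affine homeomorphism from the $1$-KMS states for $\alpha^{h}$ onto $\M(e^{h}-1)$. If this set is non-empty, there are no $\beta$-KMS states for $\beta\neq1$.
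\end{prop}

\begin{proof}
Let $\omega$ be a $\beta$-KMS state and $\mu(f)=\omega(f(U))$. Then $\omega(V_{a}V_{a}^{*})=e^{-\beta\kappa}$ for $a\in\Z/m$, and $\omega(V_{\#}V_{\#}^{*})=\mu(e^{-\beta h})>0$. Hence $s_{\beta}:=me^{-\beta\kappa}<1$, so $\beta>0$. Moreover $\omega(1-\sum_{|w|<\ell}R_{w}R_{w}^{*})=s_{\beta}^{\ell}\to0$, so in the GNS representation
\begin{equation}\label{eV}
\sum_{w}R_{w}R_{w}^{*}=1,\qquad V_{a}=\sum_{w}R_{aw}R_{w}^{*}\quad(a\in\Z/m).
\end{equation}
Applying the KMS condition and \eqref{eavg} to each $\omega(f(U)R_{w}R_{w}^{*})$ gives
\begin{equation}\label{eL}
\mu=\mu\circ\mathcal{L}_{\beta},\qquad\text{where }\mathcal{L}_{\beta}f=e^{-\beta h}\sum_{\ell\geq0}s_{\beta}^{\ell}\,\E_{\ell}f .
\end{equation}
For $\beta=1$, the probability measures satisfying \eqref{eL} correspond to $\M(e^{h}-1)$ under $\rho=(1-s)^{-1}e^{-h}\mu$.

Let $X$ be the Hilbert $C(\T^{k-1})$-module with orthonormal basis $(R_{w})$ and the left action \eqref{eT}. Its Toeplitz-Pimsner algebra $\mathcal{T}_{X}$ carries the quasi-free flow $R_{w}\mapsto R_{w}e^{it(\kappa|w|+h)}$, whose generator on $X$ is at least $\min h>0$. By \cite[Theorem 2.1]{LN}, restriction is a bijection from the $1$-KMS states on $\mathcal{T}_{X}$ onto the probability measures with $\mu\circ\mathcal{L}_{1}\leq\mu$. The natural map $\mathcal{T}_{X}\to C^{*}(\Lambda_{m})$ is equivariant, and by \eqref{eV} a KMS state is determined by its pull-back. This proves injectivity.

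If $\mu\circ\mathcal{L}_{1}=\mu$, the corresponding state on $\mathcal{T}_{X}$ gives the projections $R_{w}R_{w}^{*}$ total mass $1$. So they sum to $1$ in its von Neumann algebra. Define $V_{\#}=R_{\emptyset}$ there, and define the other $V_{a}$ by \eqref{eV}. These are isometries with $\sum_{a}V_{a}V_{a}^{*}=1$. If $b$ is the first letter of $w\#$, then $U_{i}V_{a}R_{w}=V_{a+\epsilon_{i}\bar b}U_{i}R_{w}$ by \eqref{eT}, which implies \eqref{erel}. The extended flow acts on these operators as $\alpha^{h}$ does, so we obtain a $1$-KMS state with measure $\mu$. The map is thus a continuous affine bijection of compact sets.

For the last statement, suppose there is a $\beta$-KMS state. We have $\mathcal{L}_{\beta}f(\theta)=e^{-\beta h(\theta)}\sum_{a\in A}c_{a}f(\theta+a)$ with all $c_{a}>0$. Given $\varepsilon>0$, uniform continuity of $h$ provides $\eta>0$ such that $\mathcal{L}_{\beta}^{n}1(\theta)\leq e^{\varepsilon n}\mathcal{L}_{\beta}^{n}1(\theta')$ whenever $|\theta-\theta'|<\eta$. Since $A$ has a finite $\eta$-dense subset, there is a constant $D_{\varepsilon}$ with
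\[
\max\mathcal{L}_{\beta}^{n}1\leq D_{\varepsilon}e^{\varepsilon n}\min\mathcal{L}_{\beta}^{n+1}1\leq D_{\varepsilon}e^{\varepsilon n},
\]
where the last inequality uses \eqref{eL}. For $\beta'>\beta$ we get $\mathcal{L}_{\beta'}^{n}1\leq e^{-n(\beta'-\beta)\min h}\mathcal{L}_{\beta}^{n}1\to0$ uniformly, so \eqref{eL} fails at $\beta'$. Hence at most one inverse temperature occurs.
\end{proof}

\section{Realising all simplex bundles}\label{bundles}

In this section $k=m=2$ and $s=1/2$. We first describe a simplex bundle by a smooth family of Markov chains, and then encode the chains in \eqref{emain}.

Let $L_{n}:X_{n+1}\to X_{n}$ be affine maps between spaces of probability measures which are contractive for the total variation norm. A \emph{thread} for $(L_{n})$ is a sequence with $x_{n}=L_{n}x_{n+1}$. We use the following elementary fact.
\begin{itemize}
\item[$(*)$] If $\sum_{n}\|x_{n}-L_{n}x_{n+1}\|<\infty$, then $x_{n}'=\lim_{j}L_{n}\cdots L_{j-1}x_{j}$ is the unique thread with $\|x_{n}'-x_{n}\|\to0$. The error at stage $j$ is at most the $j$'th tail of the series.
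\end{itemize}

Let $(S,\varpi)$ be a proper simplex bundle with $\varpi^{-1}(0)=\emptyset$. Then $1/\varpi$ extends to a continuous function $\mathsf{y}$ on the one-point compactification $S^{+}$, with $\mathsf{y}(\infty)=0$. Put $Y=\mathsf{y}(S^{+})$.

\begin{lemma}\label{lchain}
There are integers $d_{n}$ and smooth maps $M_{n}$ from $\R$ to the column-stochastic $d_{n}\times d_{n+1}$ matrices, such that $S^{+}$ is homeomorphic over $Y$, affinely on the fibres, to the space of pairs $(y,t)$ with $y\in Y$ and $t$ a thread for $(M_{n}(y))$.
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be the space of continuous fibrewise affine functions on $S^{+}$. It separates points and is a $C(Y)$-module. As in \cite{BEK}, it has Riesz interpolation for the strict order. Indeed, the restrictions of $\mathcal{F}$ to a fibre are dense in the continuous affine functions on that simplex, so we can interpolate over one fibre. By compactness the same function interpolates over the nearby fibres, and we patch with a partition of unity on $Y$. So the state space $K$ of $\mathcal{F}$ is a metrisable Choquet simplex \cite[Section II.3]{Al}.

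Regard $e_{y}=(\mathsf{y}-y)^{2}\in\mathcal{F}$ as an affine function on $K$, and let $K_{y}$ be its zero set. A point of $K$ is given by a probability measure on $S^{+}$. It lies in $K_{y}$ exactly when this measure is carried by the fibre over $y$, and then it is evaluation at the barycentre. Hence $S^{+}\cong\{(y,x):y\in Y,\ x\in K_{y}\}$.

By \cite[Theorem 5.2 and its corollary]{LL}, $K$ is an inverse limit of finite-dimensional simplices $\Delta_{n}$ under affine surjections $C_{n}:\Delta_{n+1}\to\Delta_{n}$. Let $\mathrm{pr}_{n}:K\to\Delta_{n}$ be the projections, with affine right inverses $\iota_{n}$. Then $f\circ\iota_{n}\mathrm{pr}_{n}\to f$ uniformly for each $f\in C(K)$. Put $\eta_{n}=2^{-2^{n}}$. After passing to a subsequence, $|e_{y}\circ\iota_{n}\mathrm{pr}_{n}-e_{y}|\leq\eta_{n}^{2}$ for all $y\in Y$.

With a smooth partition of unity, choose a convex combination $o_{n}(y)$ of finitely many fixed points of $K$, with coefficients smooth in $y\in\R$, such that $e_{y}(o_{n}(y))\leq\eta_{n}$ for $y\in Y$. Fix a smooth $\chi:\R\to[0,1]$ which is $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Define an affine map $\iota_{n}^{y}:\Delta_{n}\to K$ on the vertices $u$ by
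\[
\iota_{n}^{y}u=\chi_{u}\,\iota_{n}u+(1-\chi_{u})\,o_{n}(y),\qquad\chi_{u}=\chi\big(e_{y}(\iota_{n}u)/\eta_{n}\big),
\]
and set $M_{n}(y)=\mathrm{pr}_{n}\iota_{n+1}^{y}$.

Let $y\in Y$. Then $e_{y}\circ\iota_{n}^{y}\leq\eta_{n}$. If $t=\mathrm{pr}_{n}x$ with $e_{y}(x)\leq\eta_{n}^{2}$, then $e_{y}(\iota_{n}t)\leq2\eta_{n}^{2}$. So $t$ gives mass at most $4\eta_{n}$ to the vertices with $\chi_{u}<1$, and
\begin{equation}\label{eshadow}
\|M_{n-1}(y)t-C_{n-1}t\|\leq8\eta_{n}.
\end{equation}
This applies to $t=\mathrm{pr}_{n}x$ for $x\in K_{y}$, so $(*)$ assigns to $x$ a thread for $(M_{n}(y))$.

Conversely, let $(t_{n})$ be such a thread and put $x_{n}=\iota_{n+1}^{y}t_{n+1}$. Then $t_{n}=\mathrm{pr}_{n}x_{n}$ and $e_{y}(x_{n})\leq\eta_{n+1}=\eta_{n}^{2}$, so \eqref{eshadow} applies to $t_{n}$. By $(*)$ there is a unique $x\in K$ with $\|\mathrm{pr}_{n}x-t_{n}\|\to0$. Then $x_{n}\to x$, so $x\in K_{y}$. By the uniqueness in $(*)$ the two assignments are affine and inverse to each other. They are jointly continuous because the limits in $(*)$ are uniform.
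\end{proof}

\begin{prop}\label{pencode}
For $n\geq1$ let $M_{n}$ be a smooth map from $\T$ to the column-stochastic $d_{n}\times d_{n+1}$ matrices. There is a smooth function $(z,\theta)\mapsto W_{z}(\theta)>0$ on $\T^{2}$ such that $\{(z,\rho):\rho\in\M(W_{z})\}$ is homeomorphic over $\T$, affinely on the fibres, to the space of pairs $(z,t)$ with $t$ a thread for $(M_{n}(z))$.
\end{prop}

\begin{proof}
Starting with a one-point simplex and inserting identity matrices does not change the threads. So we may assume that $d_{n}\leq n$, and that for each $j$ the entries of $M_{n}$ have $C^{j}$-norm at most $n$ when $n$ is large. We suppress $z$ from the notation.

\emph{Step 1: a chain on the circle.} Choose smooth $\phi,\psi:\R\to[0,1]$ as follows. The function $\phi$ is supported in $[-\frac14,\frac54]$, equals $1$ on $[\frac14,\frac34]$, and $\sum_{j\in\Z}\phi(x+j)=1$. The function $\psi$ is supported in $(-\frac12,\frac32)$ and equals $1$ on $[-\frac14,\frac54]$. Put $b_{n}=4^{n+1}$ and $a_{n,u}=b_{n}/4+2u-1$ for $1\leq u\leq d_{n}$. The arcs $J_{n,u}=b_{n}^{-1}[a_{n,u}-\frac14,a_{n,u}+\frac54]$ are disjoint subsets of $[\frac14,\frac34]$. For $x\in[0,1]$ set
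\[
\phi_{n,u}(x)=b_{n}\phi(b_{n}x-a_{n,u}),\qquad\psi_{n,u}(x)=\psi(b_{n}x-a_{n,u})\quad(u\geq2),
\]
and $\psi_{n,1}=1-\sum_{u\geq2}\psi_{n,u}$, where $\phi_{n,u}$ is defined for all $u$. These are smooth functions on $\T$, and $\psi_{n,u}=1$ on $J_{n,u}$. Define
\[
g_{n}^{0}(x)=\sum_{u,v}M_{n}(u,v)\phi_{n,u}(x)\psi_{n+1,v}(b_{n}x),\qquad g_{n}=(1-2^{-n})g_{n}^{0}+2^{-n}.
\]
Both have average $1$ on every fibre of $x\mapsto b_{n}x$. Let $L_{n}$ be the Markov operator which moves $x'$ to a point $x$ with $b_{n}x=x'$, chosen with probability $g_{n}(x)/b_{n}$. Define $L_{n}^{0}$ in the same way from $g_{n}^{0}$.

Measures in the range of $L_{n}^{0}$ are carried by $\bigcup_{u}J_{n,u}$, and $L_{n}^{0}$ moves $x'\in J_{n+1,v}$ to $(a_{n,u}+x')/b_{n}\in J_{n,u}$ with probability $M_{n}(u,v)$. So a thread $(\nu_{n})$ for $(L_{n}^{0})$ gives a thread $t_{n}(u)=\nu_{n}(\psi_{n,u})$ for $(M_{n})$. Moreover $\nu_{n}$ is the distribution of $\sum_{j\geq n}a_{j,u_{j}}/(b_{n}\cdots b_{j})$, where $(u_{1},\dots,u_{j})$ has probability $M_{1}(u_{1},u_{2})\cdots M_{j-1}(u_{j-1},u_{j})t_{j}(u_{j})$. Conversely these formulas produce a thread $(\nu_{n})$ from any thread $t$. Since $\|L_{n}\nu-L_{n}^{0}\nu\|\leq2^{1-n}$, the fact $(*)$ matches the threads for $(L_{n}^{0})$ with those for $(L_{n})$. Both identifications are affine and jointly continuous in $z$ and the thread.

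\emph{Step 2: $G$-measures.} Put $N_{n}=b_{1}\cdots b_{n-1}$ and $G^{(n)}(\theta)=\prod_{j<n}g_{j}(N_{j}\theta)$. In a thread for $(L_{n})$, the measure $\nu_{n}$ is the image of $\rho=\nu_{1}$ under multiplication by $N_{n}$. A probability measure $\rho$ arises in this way exactly when $\rho/G^{(n)}$ is invariant under $N_{n}^{-1}\Z$ for all $n$. For $\ell\geq1$ set
\[
G_{\ell}=G^{(n)}/\E_{\ell}G^{(n)},\qquad\text{where }N_{n}\geq|A_{\ell}|.
\]
This does not depend on $n$, because $G^{(n+1)}/G^{(n)}$ is $A_{\ell}$-invariant. We have $\E_{\ell}G_{\ell}=1$, and $G_{\ell}/G_{j}$ is $A_{\ell}$-invariant for $j\geq\ell$. Also $G_{\ell}=G^{(n)}$ when $|A_{\ell}|=N_{n}$. The condition on $\rho$ is therefore equivalent to
\begin{equation}\label{eG}
\rho/G_{\ell}=\E_{\ell}\rho\qquad\text{for all }\ell\geq1 .
\end{equation}

\emph{Step 3: the potential.} Set
\[
W=\sum_{\ell\geq1}s^{\ell}/G_{\ell}.
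\]
Fix an order of differentiation in $(z,\theta)$. Up to that order the derivatives of $g_{j}(N_{j}\theta)$ are bounded by $e^{O(j^{2})}$, and $g_{j}\geq2^{-j}$. So the derivatives of $1/G_{\ell}=\E_{\ell}G^{(n)}/G^{(n)}$ are bounded by $e^{O(n^{3})}$. Since $|A_{\ell}|\leq2\ell$ we can take $n=2+\lceil\log_{2}\ell\rceil$. The factors $s^{\ell}$ dominate these bounds, so $W$ is smooth.

Clearly \eqref{eG} implies \eqref{emain}. Conversely, let $\rho\in\M(W)$ and suppose \eqref{eG} holds for all indices below $\ell$. Cancelling those terms in \eqref{emain} leaves
\[
\Big(\sum_{j\geq\ell}s^{j}G_{\ell}/G_{j}\Big)\frac{\rho}{G_{\ell}}=\sum_{j\geq\ell}s^{j}\E_{j}\rho .
\]
The right side and the positive function in brackets are $A_{\ell}$-invariant. Hence so is $\rho/G_{\ell}$, and it equals $\E_{\ell}\rho$ because $\E_{\ell}G_{\ell}=1$. By induction \eqref{eG} holds.
\end{proof}

Let $\Lambda_{2}\times\N$ be the product of $\Lambda_{2}$ with a single loop. It is a $3$-graph with one vertex and seven edges, and $C^{*}(\Lambda_{2}\times\N)=C(\T,C^{*}(\Lambda_{2}))$.

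\begin{thm}\label{tuniv}
\begin{enumerate}
\item For every non-empty metrisable Choquet simplex $K$ there is a smooth flow on the simple $C^{*}$-algebra $C^{*}(\Lambda_{2})$ whose $1$-KMS simplex is affinely homeomorphic to $K$, and which has no other KMS states.
\item A proper simplex bundle is isomorphic to the KMS bundle of a smooth flow on $C^{*}(\Lambda_{2}\times\N)$ if and only if its fibre over $0$ is empty.
\end{enumerate}
\end{thm}

\begin{proof}
For 1, write $K$ as the space of threads for a sequence of constant matrices \cite{LL}. Apply Proposition \ref{pencode}, and then Proposition \ref{pred} with $h=\log(1+W_{0})$.

The condition in 2 is necessary because the isometries $V_{a}$ rule out tracial states. Conversely, take $Y$ and $M_{n}$ from Lemma \ref{lchain}. Choose a smooth $y:\T\to\R$ which maps some closed arc homeomorphically onto an interval containing $Y$, and let $F$ be the preimage of $Y$ in that arc. Apply Proposition \ref{pencode} to $M_{n}\circ y$, and put $h_{z}=\log(1+W_{z})$. Let $z\mapsto z_{t}$ be the flow of a smooth vector field on $\T$ whose zero set is $F$. For $x\in C(\T,C^{*}(\Lambda_{2}))$ define
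\[
\alpha_{t}(x)(z)=\vartheta_{\mathsf{c}(z,t)}(x(z_{t})),\qquad\mathsf{c}(z,t)=\int_{0}^{t}y(z_{u})\,(h_{z_{u}},\kappa)\,du .
\]
As $\mathsf{c}$ is a cocycle, $\alpha$ is a flow. Its generator multiplies the isometry of each edge on the right by a smooth function of $(z,U_{1})$. Such a function has rapidly decreasing Fourier coefficients, so $\alpha$ is smooth.

Let $\omega$ be an extremal $\beta$-KMS state, so that $\beta\neq0$. Being a factor state, it factors through evaluation at some $z$. Being invariant, it has $z\in F$. The flow in that fibre is $t\mapsto\alpha^{h_{z}}_{y(z)t}$, and $\M(W_{z})\neq\emptyset$, so Proposition \ref{pred} gives $\beta y(z)=1$. This determines $z$, and hence every $\beta$-KMS state factors through the same fibre. Conversely each $1$-KMS state for $\alpha^{h_{z}}$, where $z\in F$ and $y(z)\neq0$, gives a $y(z)^{-1}$-KMS state for $\alpha$. Proposition \ref{pred} thus gives a continuous, fibrewise affine bijection from the KMS bundle onto
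\[
\{(z,\rho):z\in F,\ y(z)\neq0,\ \rho\in\M(W_{z})\}\cong S^{+}\setminus\{\infty\}=S .
\]
It commutes with the proper maps to $\R$, so it is a homeomorphism.
\end{proof}

\section{Symmetry breaking for polynomial flows}\label{break}

For a polynomial flow we cannot tailor $W$ to all scales. Instead we show that, for small $s$, the solution of \eqref{emain} is localised on the orbit of the minimum of a cosine potential. In the next lemma \eqref{emain} is considered on $\T$, and $\E_{\ell}$ is the average over $B_{\ell}$.

\begin{lemma}\label{lloc}
Let $0=B_{0}\subseteq B_{1}\subseteq\cdots$ be finite subgroups of $\T$ with $[B_{\ell}:B_{\ell-1}]\leq m$ and with dense union $B$. If $s$ is small enough, there is $b>0$ such that \eqref{emain} with $W(\theta)=e^{b+1-\cos2\pi\theta}-1$ is solved by exactly one probability measure. This measure is carried by $B$.
\end{lemma}

\begin{proof}
By the Schauder-Tychonoff theorem there are a probability measure $\rho$ and $b\in\R$ with $e^{\cos2\pi\theta-1}\sum_{\ell\geq0}s^{\ell}\E_{\ell}\rho=e^{b}\rho$. This is \eqref{emain}, and $e^{b}\leq2$. Fix this $b$ and let $\rho$ be any solution. Put $W_{0}=W$ and $W_{\ell}=1/\E_{\ell}(1/W_{\ell-1})-s^{\ell}$. We claim that $W_{\ell}>0$ and
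\begin{equation}\label{eren}
W_{\ell}\,\E_{\ell}\rho=\sum_{j>\ell}s^{j}\E_{j}\rho .
\end{equation}
The right side has full support and dominates $m^{-1}s^{\ell+1}\E_{\ell}\rho$, so \eqref{eren} implies $W_{\ell}>0$. Dividing \eqref{eren} by $W_{\ell}$ and applying $\E_{\ell+1}$ gives \eqref{eren} for $\ell+1$. This proves the claim. In particular $b>0$ and $\int W_{\ell}\,d\rho\leq2s^{\ell+1}$. Each $W_{\ell}$ is smooth, even and $B_{\ell}$-invariant.

Fix $\ell\geq1$. Write $V=W_{\ell-1}$, $V_{a}=V(\cdot+a)$ for $a\in B_{\ell}/B_{\ell-1}$, and $\tilde V=(\sum_{a}1/V_{a})^{-1}$. Then $W_{\ell}=[B_{\ell}:B_{\ell-1}]\tilde V-s^{\ell}$. The functions $g_{a}=\tilde V/V_{a}$ sum to $1$, and
\[
\tilde V'=\sum_{a}g_{a}^{2}V_{a}',\qquad
\tilde V''=\sum_{a}g_{a}^{2}V_{a}''-2\Big(\sum_{a}g_{a}^{2}\frac{(V_{a}')^{2}}{V_{a}}-\frac{(\tilde V')^{2}}{\tilde V}\Big).
\]
The bracket is non-negative by Cauchy-Schwarz, and $(V')^{2}\leq2\|V''\|V$ because $V>0$. Hence $\|\tilde V''\|\leq5\|V''\|$, and $\|W_{\ell}''\|\leq(5m)^{\ell}\|W''\|$.

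Next we prove by induction that, for small $s$,
\begin{equation}\label{equad}
W_{\ell}(\theta)-W_{\ell}(0)\geq2^{-\ell}\dist(\theta,B_{\ell})^{2}.
\end{equation}
This is clear for $\ell=0$. Assume it for $\ell-1$, so that $V(0)=\min V\leq2s^{\ell}$. We may suppose $|\theta|=\dist(\theta,B_{\ell})$. If $\theta^{2}\geq2m(2s)^{\ell}$, then
\[
W_{\ell}(\theta)-W_{\ell}(0)\geq\min_{a}V_{a}(\theta)-mV(0)\geq2^{1-\ell}\theta^{2}-2ms^{\ell}\geq2^{-\ell}\theta^{2}.
\]
Suppose instead that $\theta^{2}<2m(2s)^{\ell}$, and consider the even function $\Sigma=\sum_{a\neq0}1/V_{a}$. For $|x|\leq|\theta|$ and $a\neq0$ we have $\dist(x+a,B_{\ell-1})\geq m^{-\ell}/2$, so $V_{a}(x)\geq2^{-1-\ell}m^{-2\ell}$. Together with the bound on $V''$ this gives a constant $D\geq m$, depending only on $m$, such that
\[
\Sigma(x)\leq D^{\ell},\qquad|\Sigma''(x)|\leq D^{\ell},\qquad V(x)\leq(Ds)^{\ell}\qquad\text{for }|x|\leq|\theta| .
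\]
Take $s\leq1/(10D^{2})$. Since $g_{0}=1/(1+V\Sigma)$ and $\tilde V\leq V$,
\begin{align*}
\tilde V(\theta)-\tilde V(0)&=g_{0}(\theta)g_{0}(0)\big(V(\theta)-V(0)\big)-\tilde V(\theta)\tilde V(0)\big(\Sigma(\theta)-\Sigma(0)\big)\\
&\geq\big((1+D^{2}s)^{-2}2^{1-\ell}-(D^{3}s^{2})^{\ell}\big)\theta^{2}\geq2^{-\ell}\theta^{2}.
\end{align*}
This proves \eqref{equad}.

It follows that $\int\dist(\theta,B_{\ell})^{2}d\rho\leq(2s)^{\ell}$. As $2sm^{2}<1$, the Borel-Cantelli lemma shows that almost every $\theta$ is within $m^{-\ell-1}/2$ of a point $a_{\ell}\in B_{\ell}$ for all large $\ell$. Then $|a_{\ell}-a_{\ell+1}|<1/|B_{\ell+1}|$, so $a_{\ell}$ is eventually constant and $\theta\in B$. Finally \eqref{eren} gives $W_{\ell-1}\E_{\ell-1}\rho=(W_{\ell}+s^{\ell})\E_{\ell}\rho$. These equations determine the ratios between the masses of the points of $B$, so $\rho$ is unique.
\end{proof}

\begin{thm}\label{tpoly}
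Let $k\geq2$ and $N\geq1$. There are a finite $k$-graph $\Lambda$ with one vertex and simple $C^{*}(\Lambda)$, a polynomial flow $\alpha$ on $C^{*}(\Lambda)$, and a group $G\cong\Z/N\times\T^{k-2}$ of gauge automorphisms commuting with $\alpha$, with the following property. KMS states exist only for $\beta=1$, and $G$ acts freely and transitively on the extremal ones.
\end{thm}

\begin{proof}
Choose $p_{1},\dots,p_{k-1}$ not dividing $N$, and let $\Lambda=\Lambda_{m}$. The homomorphism $\chi(\theta)=N(\theta_{1}+\dots+\theta_{k-1})$ from $\T^{k-1}$ to $\T$ is injective on $A$. Let $G$ be its kernel. Apply Lemma \ref{lloc} to $B_{\ell}=\chi(A_{\ell})$, obtaining $s$, $b$ and a measure $\rho_{0}$. Let $\alpha=\alpha^{h}$, where $h=b+1-\cos2\pi\chi$. The gauge automorphisms which fix the $V_{a}$ act on the functions of $U$ by translation, so those coming from $G$ commute with $\alpha$.

Let $\rho\in\M(e^{h}-1)$. Its image under $\chi$ solves the equation in Lemma \ref{lloc}, so $\rho$ is carried by $\bigsqcup_{a\in A}(a+G)$. For a Borel set $E\subseteq G$, the restriction of $\rho$ to $A+E$ also solves \eqref{emain}, so its image is $\rho(A+E)\rho_{0}$. Hence
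\[
\rho(a+E)=\rho_{0}(\{\chi(a)\})\,\nu(E)\qquad(a\in A)
\]
for a unique probability measure $\nu$ on $G$. Conversely every $\nu$ gives a solution. By Proposition \ref{pred} there are KMS states only for $\beta=1$, and their simplex is $G$-equivariantly isomorphic to the simplex of probability measures on $G$.
\end{proof}

\section{Examples and comparison with the literature}\label{ex}

\subsection{An example}

\begin{example}
Let $\Lambda$ be the $1$-graph with one vertex and $N\geq2$ loops, and let $h\in F_{R}=M_{N}(\mathbb{C})^{\otimes R}$ be self-adjoint. The usual construction of the dynamics of a spin chain gives a polynomial flow on $\TC$ with $H_{1}=h$. In general it is neither diagonal nor quasi-free. Here $K_{n}$ is the Hamiltonian of the open chain of length $n$ with interaction $h$. Since $\|K_{n+n'}-K_{n}\otimes1-1\otimes K_{n'}\|\leq R\|h\|$, we have $\log Z_{n}=n\,p(\beta)+O(1)$, where $p$ is the pressure. By Theorem \ref{tclass} there is no $\beta$-KMS state if $p(\beta)>0$, and exactly one if $p(\beta)\leq0$. It factors through the Cuntz algebra precisely when $p(\beta)=0$.
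\end{example}

\subsection{Comparison with the literature}

For the flows $\alpha_{t}=\gamma_{e^{itr}}$ of \cite{C} we have $Z_{n}(X,Y)=e^{-\beta r\cdot n}|X\Lambda^{n}Y|$. The states which \cite{C} attaches to a component $C$ of $\Lambda_{I}$ have type $(I,C)$, by Corollary 4.4 and Lemmas 5.3 and 5.7 there. So for these flows Definition \ref{dsub} selects the same components as Definition 5.1 of \cite{C}, and Theorem \ref{tclass} recovers the parametrisation given there. Our proof uses neither Perron-Frobenius theory nor quasi-invariant measures.

Corollary \ref{ckernel} extends the uniqueness theorem for simple algebras in \cite{aHLRS} to all summable flows commuting with the gauge action. Theorem \ref{tpoly} shows that the whole gauge group is needed: the flows there are polynomial and commute with a closed subgroup of codimension one.

The bundles in Theorem \ref{tuniv}(2) are the same as those realised on Kirchberg algebras in \cite{EST, Ne}. Our flows are smooth for one fixed finite presentation and are constructed without classification theory. On the other hand, we use the centre of $C^{*}(\Lambda_{2}\times\N)$ to vary the temperature. We do not know whether a smooth flow on a purely infinite simple $C^{*}(\Lambda)$ can have KMS states at two different temperatures, or exactly which simplices occur for polynomial flows.

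\begin{thebibliography}{99}
\bibitem{ALN} Z. Afsar, N. S. Larsen and S. Neshveyev, \emph{KMS states on Nica-Toeplitz $C^{*}$-algebras}, Comm. Math. Phys. 378 (2020).
\bibitem{Al} E. M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.
\bibitem{Ar} H. Araki, \emph{On uniqueness of KMS states of one-dimensional quantum lattice systems}, Comm. Math. Phys. 44 (1975).
\bibitem{BEK} O. Bratteli, G. A. Elliott and A. Kishimoto, \emph{The temperature state space of a $C^{*}$-dynamical system, II}, Ann. of Math. 123 (1986).
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{BD} G. Brown and A. H. Dooley, \emph{Odometer actions on $G$-measures}, Ergodic Theory Dynam. Systems 11 (1991).
\bibitem{C} J. Christensen, \emph{KMS states on the Toeplitz algebras of higher-rank graphs}, arXiv:1805.09010.
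\bibitem{DR} A. H. Dooley and D. J. Rudolph, \emph{Non-uniqueness in $G$-measures}, Ergodic Theory Dynam. Systems 32 (2012).
\bibitem{EST} G. A. Elliott, Y. Sato and K. Thomsen, \emph{On the bundle of KMS state spaces for flows on a $\mathcal{Z}$-absorbing $C^{*}$-algebra}, arXiv:2112.13336.
\bibitem{ET} G. A. Elliott and K. Thomsen, \emph{The bundle of KMS state spaces for flows on a unital $C^{*}$-algebra}, arXiv:2109.06464.
\bibitem{E} R. Exel, \emph{KMS states for generalized gauge actions on Cuntz-Krieger algebras}, Bull. Braz. Math. Soc. 35 (2004).
\bibitem{FGLP} C. Farsi, E. Gillaspy, N. S. Larsen and J. A. Packer, \emph{Generalized gauge actions on $k$-graph $C^{*}$-algebras: KMS states and Hausdorff structure}, Indiana Univ. Math. J. 70 (2021).
\bibitem{FFS} H. Fawzi, O. Fawzi and S. O. Scalet, \emph{Certified algorithms for equilibrium states of local quantum Hamiltonians}, arXiv:2311.18706.
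\bibitem{FaHR} J. Fletcher, A. an Huef and I. Raeburn, \emph{A program for finding all KMS states on the Toeplitz algebra of a higher-rank graph}, arXiv:1801.03189.
\bibitem{HRSW} R. Hazlewood, I. Raeburn, A. Sims and S. B. G. Webster, \emph{Remarks on some fundamental results about higher-rank graphs and their $C^{*}$-algebras}, Proc. Edinb. Math. Soc. 56 (2013).
\bibitem{aHLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims, \emph{KMS states on the $C^{*}$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal. 268 (2015).
\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^{*}$-algebras}, New York J. Math. 6 (2000).
\bibitem{LN} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. 211 (2004).
\bibitem{LL} A. J. Lazar and J. Lindenstrauss, \emph{Banach spaces whose duals are $L_{1}$ spaces and their representing matrices}, Acta Math. 126 (1971).
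\bibitem{Mo} S. Molchanov, \emph{Hierarchical random matrices and operators. Application to Anderson model}, in Multidimensional statistical analysis and theory of random matrices, VSP, 1996.
\bibitem{Ne} R. Neagu, \emph{The admissible KMS bundles on classifiable $C^{*}$-algebras}, arXiv:2401.14096.
\bibitem{T} K. Thomsen, \emph{Phase transition in $O_{2}$}, Comm. Math. Phys. 349 (2017).
\end{thebibliography}

\end{document}
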